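\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cl}{\operatorname{cl}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The index theorem for proper groupoid actions}
\author{Claude}
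\date{Autonomous unpublished manuscript}

\begin{abstract}
Paterson constructed the analytic index of an elliptic family invariant under a proper action of a Lie groupoid, as a first step towards the index theorem asked for by Connes. We construct a topological index in the same $K$-group and prove that the two indices are equal. The groupoid need not be proper, the fibers need not be compact, and no supply of equivariant vector bundles is assumed. The construction follows Atiyah and Singer, with a Hilbert bundle in place of Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

We shall establish the following index theorem. Its terms are explained in \S\S2--6.

\begin{theorem}\label{main}
Let $G$ be a Lie groupoid or, more generally, a locally compact groupoid with a left Haar system. Let $X$ be a proper $G$-manifold and $T^*X$ its cotangent bundle along the fibers.
\begin{enumerate}
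\item[(i)] $X$ embeds equivariantly in a Hilbert $G$-bundle $G^0\times H$. For any such embedding, the Thom class of the normal bundle determines a map
\[ \iota_*:K_G^*(T^*X)\to K_{*+1}(\cA_G\rtimes G), \]
where $\cA_G$ is the Higson--Kasparov--Trout algebra of the complexified bundle.
\item[(ii)] The Bott map $\beta_*:K_*(C^*(G))\to K_{*+1}(\cA_G\rtimes G)$ is an isomorphism.
\item[(iii)] The topological index $\ind_t=\beta_*^{-1}\iota_*$ equals the analytic index
\[ \ind_a:K_G^*(T^*X)\to K_*(C^*(G)). \]
In particular, if $X$ is $G$-compact, then an invariant elliptic family $D$ on $X$ determines a $(\C,C^*(G))$-Kasparov module, and the class of this module is $\ind_t[\sigma(D)]$.
\end{enumerate}
\end{theorem}

The problem goes back to Connes \cite[p.151]{Co}, who observed that many index theorems concern an elliptic family invariant under a proper groupoid action. Paterson \cite{P1} constructed the analytic index in $K_0(C^*_{red}(G))$ when $G^0$ is proper and $G$-compact and $X$ is a fiber bundle with compact fiber. In \cite{P2} he extended the construction to proper, $G$-compact actions of continuous family groupoids. He named as the next two steps the construction of a topological index in the same group and the proof that the indices agree. Theorem~\ref{main} carries out these steps, and its image in $K_0(C^*_{red}(G))$ computes the class of \cite{P1}.

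The obstacle has been the first move of Atiyah and Singer \cite{AS}, the embedding of $X$ in a $G$-vector bundle of finite rank over $G^0$. Nistor and Troitsky \cite{NT} make this move for bundles of compact Lie groups with finite holonomy. Emerson and Meyer \cite{EM1} make it for proper groupoids with enough equivariant vector bundles. They also show that it fails for a bundle of $2$-tori over the circle with hyperbolic monodromy, acting on itself, and remark that a topological index would need new ideas in this case. That example satisfies all the hypotheses of \cite{P1}. A noncompact group admits no such embedding in an orthogonal representation at all, since orbits in finite dimensions are recurrent. Theorem~\ref{main} covers all these cases. When an embedding of finite rank exists, $\ind_t$ is the topological index of Atiyah and Singer.

There are other forms of index theorem for groupoids. Connes and Skandalis \cite{CS} treat $X=G$ for the groupoid of a foliation; see \cite{AAS} for groupoids with injective anchor. Kasparov's theorem \cite{Ka2} and its groupoid version \cite{EM2} express the class of $D$ through its symbol and the Dolbeault operator. Deformation groupoids give functorial Gysin maps \cite{Co,CW,CK}, and hence an index theorem whenever a topological index is available. In the last two approaches the map down to $G^0$ is itself an analytic index. Pflaum, Posthuma and Tang \cite{PPT} compute the pairing of the index with groupoid cohomology. In stable homotopy theory, Cnossen \cite{Cn} obtains duality for differentiable stacks by gluing local constructions.

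Our proof draws on two sources. The algebra $\cA_G$ and the plan of the proof of (ii) are due to Higson, Kasparov and Trout \cite{HKT}, who treat discrete groups. Related versions appear in \cite{HK,Tu}, and Thom isomorphisms of infinite rank in \cite{Tr,DT}. We prove (ii) in full, since we need it for arbitrary linear actions of groupoids. The proof of (iii) uses the class of the diagonal, as in Kasparov duality \cite{EM2}, together with the rotation trick of Atiyah \cite{At}. The new points are the homomorphism $\iota$ attached to an embedding in a Hilbert bundle and its comparison with the analytic index.

As in \cite{P1,P2}, groupoids and manifolds are Hausdorff. For $X$ this is necessary in (i). Our operators are classical, so the wider symbol classes of \cite{P2} are not discussed, and we do not derive a cohomological formula.

Section 2 lists the facts about $K$-theory that we use. Section 3 constructs embeddings and tubular neighborhoods, and Section 4 treats the analytic index. Section 5 proves Bott periodicity, Section 6 constructs the topological index, and Section 7 proves that the indices are equal.

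\section{Preliminaries on groupoids and $K$-theory}

Locally compact spaces and groupoids are second countable and Hausdorff. We fix a locally compact groupoid $G$ with left Haar system $\{\lambda^u\}$, and write $X*Y$ for fibered products over $G^0$.

A {\em $G$-algebra} is a separable $C_0(G^0)$-algebra with a continuous action of $G$ \cite{LG}. Homomorphisms and homotopies of $G$-algebras are equivariant. The tensor product of two $G$-algebras is the maximal one over $G^0$, which is exact in each variable. Using the full crossed product, put
\[ \sK(A)=K_*(A\rtimes G),\qquad K_G^*(Y)=\sK(C_0(Y)). \]
Thus $K_G^*(G^0)=K_*(C^*(G))$. The following properties are standard \cite{LG,MW,Tu}.
\begin{enumerate}
\item[(K1)] $\sK$ is homotopy invariant.
\item[(K2)] A short exact sequence of $G$-algebras gives a natural six-term exact sequence.
\item[(K3)] If $A$ is the closed union of an increasing sequence of invariant ideals $A_m$, then $\sK(A)=\varinjlim\sK(A_m)$.
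\item[(K4)] If $\cE$ is a countably generated $G$-Hilbert $A$-module, the corner inclusion $A\to\cK(\cE\oplus A)$ induces an isomorphism on $\sK$.
\end{enumerate}
The inclusions $\cK(\cE)\to\cK(\cE\oplus A)\leftarrow A$ therefore define the {\em Morita map}
\[ m:\sK(\cK(\cE))\to\sK(A). \]
It is natural in $A$, and compatible with inclusions of closed invariant submodules and with tensor products of modules. If $\cE$ has $A$ as a direct summand, then $m$ is inverse to the map induced by the corresponding corner inclusion.

Let $S=C_0(-1,1)$. The inclusion $S\subset C_0(\R)$ is a homotopy equivalence. We identify $\sK(S\otimes A)$ with $\sK(A)$, with a shift of degree.

A {\em Hilbert $G$-bundle} $G^0\times H$ is given by a separable real Hilbert space $H$ and a continuous homomorphism $\pi:G\to O(H)$, where $O(H)$ has the strong operator topology. If $O(H)$ acts continuously on a separable $C^*$-algebra $\Phi$, then $\pi$ makes $C_0(G^0,\Phi)$ a $G$-algebra. We abbreviate $\sK(C_0(G^0,\Phi))$ to $\sK(\Phi)$.

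\section{$G$-manifolds and their embeddings}

A {\em $G$-manifold} $(X,p)$ is a locally compact $G$-space which is a continuous family of manifolds $X^u=p^{-1}(u)$ over $G^0$, as in \cite{P2}. So $X$ is covered by charts $U\times W$, with $U$ open in $G^0$ and $W$ open in $\R^n$. The coordinate changes and the action are $C^{0,\infty}$: all their derivatives along the fibers exist and are jointly continuous. A smooth action of a Lie groupoid, with $p$ a submersion, is an example. The bundles $TX$ and $T^*X$ are taken along the fibers. If $Y$ is a locally compact $G$-space, then $X*Y$ is a $G\ltimes Y$-manifold, and it is proper if $X$ is.

Let $X$ be proper. A $G$-partition of unity \cite[\S3]{P1}, \cite[\S3]{P2} gives a $C^{0,\infty}$ function $c\ge0$, whose support meets each $G$-compact set in a compact set, with
\[ \int c(g^{-1}x)\,d\lambda^{p(x)}(g)=1\qquad(x\in X). \]
Averaging with $c$ gives invariant $C^{0,\infty}$ metrics on $G$-vector bundles over $X$.

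\begin{lemma}\label{minorant}
Let $\rho:X\to(0,\infty]$ be invariant and locally bounded away from $0$. Then there is an invariant $C^{0,\infty}$ function $\rho'$ with $0<\rho'\le\rho$.
\end{lemma}
\begin{proof}
A partition of unity gives a $C^{0,\infty}$ function $\rho_1$ with $0<\rho_1\le\rho$. Take $\rho'(x)=\int(c\rho_1)(g^{-1}x)\,d\lambda^{p(x)}(g)$.
\end{proof}

Give $TX$ an invariant metric. By the inverse function theorem with parameters, the injectivity radius of the fibers is locally bounded away from $0$. So there is an invariant $C^{0,\infty}$ function $\varrho_0>0$ such that
\begin{equation}\label{exp}
(x,v)\mapsto(x,\exp_xv),\qquad v\in T_xX,\quad |v|<\varrho_0(x),
\end{equation}
is a $C^{0,\infty}$ diffeomorphism onto an open subset of $X*X$.

\begin{definition}
An {\em embedding} of $X$ in a Hilbert $G$-bundle is a $C^{0,\infty}$ map $e:X\to H$ such that $e(gx)=\pi(g)e(x)$, the restriction of $e$ to each fiber is an immersion, and $(p,e):X\to G^0\times H$ is a homeomorphism onto its image.
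\end{definition}

\begin{proposition}\label{embed}
Every proper $G$-manifold has an embedding.
\end{proposition}
\begin{proof}
Let $\chi\ge0$ be a smooth function on $\R$ with $\chi(0)=1$ that vanishes on $[1/2,\infty)$. For $(x,y)=(x,\exp_xv)$ in the range of (\ref{exp}), put
\[ k(x,y)=\chi\bigl(|v|^2/\varrho_0(x)^2\bigr),\qquad
\ell(x,y)=-\frac{d}{d\tau}\Big|_{\tau=1}\exp_x(\tau v)\in T_yX. \]
Then $\exp_y\ell(x,y)=x$. Extend $k$ and $k\ell$ by $0$ to $X*X$. They are invariant and $C^{0,\infty}$, and their supports are proper over the first factor.

The real Hilbert spaces $L^2(X^u;\R\oplus TX)$ form a continuous field on which $G$ acts isometrically. Add to it the constant field $\ell^2$ with trivial action. By the stabilization theorem \cite{Ka1} the sum is a trivial field, so it is a Hilbert $G$-bundle $G^0\times H$. Define
\[ e(x)=\bigl(k(x,\cdot),\,k(x,\cdot)\ell(x,\cdot)\bigr)\in L^2(X^{p(x)};\R\oplus TX). \]
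This map is equivariant and $C^{0,\infty}$. The derivative of $k(x,y)\ell(x,y)$ in $x$ at $y=x$ is the identity, so $e$ is an immersion on each fiber.

Suppose that $p(x_n)\to p(x)$ and $e(x_n)\to e(x)$. In a chart around $x$, the functions $e(x_n)$ converge to $e(x)$ in $L^2$ on a ball where $k(x,\cdot)>0$. So each subsequence has a further subsequence that converges at some point $y$ of this ball. Let $y_n\in X^{p(x_n)}$ have the same fiber coordinate as $y$. Along the subsequence, $k(x_n,y_n)\to k(x,y)>0$, and hence $\ell(x_n,y_n)\to\ell(x,y)$. Therefore
\[ x_n=\exp_{y_n}\ell(x_n,y_n)\to x. \]
So $(p,e)$ is injective with continuous inverse.
\end{proof}

Given an embedding $e$, write $T_x=de(T_xX)\subset H$ and $N_x=T_x^\perp$. Let $P_x$ be the orthogonal projection onto $T_x$, and also its complexification. The next definition is modelled on Federer's criterion for positive reach \cite{Fe}.

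\begin{definition}
A {\em tube function} for $e$ is a continuous invariant function $\eps>0$ on $X$ such that, whenever $p(x)=p(y)$,
\[ 2\eps(x)\,|(1-P_x)(e(y)-e(x))|\le|e(y)-e(x)|^2. \]
\end{definition}

\begin{proposition}\label{tube}
Every embedding has a tube function $\eps$. If $n\in N_x$ and $|n|<\eps(x)$, then $e(x)$ is the unique point of $e(X^{p(x)})$ nearest to $e(x)+n$.
\end{proposition}
\begin{proof}
Write $d=e(y)-e(x)$, and let $\rho(x)$ be the infimum of $|d|^2/(2|(1-P_x)d|)$ over all $y\ne x$ in $X^{p(x)}$. The function $\rho$ is invariant.

Fix $x_0$. If $x$ and $y$ lie in a small enough chart $U$ around $x_0$, Taylor's formula gives $|(1-P_x)d|\le a|y-x|^2$ and $|d|\ge|y-x|/a$ for a constant $a$. Since $(p,e)$ is a homeomorphism onto its image, there is $b>0$ such that $|d|\ge b$ when $x$ is near $x_0$ and $y\notin U$. For such pairs the quotient is at least $b/2$. So $\rho$ is bounded away from $0$ near $x_0$, and Lemma~\ref{minorant} gives $\eps$.

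The last assertion follows from
\[ |n-d|^2-|n|^2=|d|^2-2\langle n,d\rangle\ge(1-|n|/\eps(x))\,|d|^2. \qedhere\]
\end{proof}

\section{Pseudodifferential families and the analytic index}

Let $\fT(X)$ be the $C^*$-algebra of the tangent groupoid along the fibers,
\[ TX\times\{0\}\ \cup\ (X*X)\times(0,1]. \]
This is an amenable continuous family groupoid \cite{Co,LMN} on which $G$ acts by automorphisms. So $\fT(X)$ is a $G$-algebra. Let $L^2(X)$ be the $G$-Hilbert $C_0(G^0)$-module of square integrable half-densities along the fibers. Evaluation at $\hbar=0$ gives an exact sequence
\[ 0\to C_0(0,1]\otimes\cK(L^2(X))\to\fT(X)\xrightarrow{\ \ev_0\ }C_0(T^*X)\to0, \]
whose kernel is equivariantly contractible. For each $G$-algebra $A$, define
\[ \ind_a^A=m\circ(\ev_1)_*\circ(\ev_0)_*^{-1}:\sK(C_0(T^*X)\otimes A)\to\sK(A). \]
The {\em analytic index} $\ind_a$ is the case $A=C_0(G^0)$. Two properties follow directly from the definition.
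\begin{enumerate}
\item[(A1)] $\ind_a^A$ is natural in $A$.
\item[(A2)] The construction applies to any $G\ltimes Y$-manifold $M$. For $M=X*Y$ it gives $\ind_a^{C_0(Y)}$. It commutes with extension by zero along equivariant open embeddings $M'\to M$ over $Y$, since the tangent groupoid of $M'$ is open in that of $M$.
\end{enumerate}

We now relate $\ind_a$ to operators. Let $X$ be $G$-compact, and let $E,F$ be hermitian $G$-vector bundles over $X$. An {\em invariant elliptic family} $D=\{D^u\}$ is a properly supported, continuous family of classical elliptic pseudodifferential operators from $E$ to $F$ that commutes with the translations $L_g$, $g\in G$. In the usual way (cf.\ \cite[\S4]{P1}) we reduce to the case where $D$ has order $0$ and its principal symbol $\sigma$ is unitary.

The family is uniformly bounded on $L^2$, by the averaging argument of \cite{CM}. Indeed $D^u=\int L_g(cD)L_g^{-1}\,d\lambda^u(g)$, and $cD=\psi cD\psi$ for some $\psi\ge 0$ in $C_c(X)$. The Cauchy--Schwarz inequality then gives
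\[ \|D^u\|\le\|cD\|\,\sup_x\int\psi(g^{-1}x)^2\,d\lambda^{p(x)}(g)<\infty. \]
So $D$ and $\sigma$ define classes
\[ [D]\in KK^G(C_0(X),C_0(G^0)),\qquad[\sigma]\in KK^G(C_0(X),C_0(T^*X)). \]
Let $p_c\in C_0(X)\rtimes G$ be the projection $p_c(g,x)=c(x)^{1/2}c(g^{-1}x)^{1/2}$, and let $j_G$ be the descent homomorphism \cite{LG}. The index and the symbol class of $D$ are the Kasparov products
\begin{align*}
\operatorname{Index}D&=[p_c]\otimes j_G[D]\in K_0(C^*(G)),\\
[\sigma(D)]&=[p_c]\otimes j_G[\sigma]\in K_G^0(T^*X).
\end{align*}

The map $\xi\mapsto(g\mapsto c^{1/2}L_g\xi)$ identifies the completion of $C_c(X,E)$, for the inner product $\langle\xi,\eta\rangle(g)=\langle\xi,L_g\eta\rangle$, with the range of $p_c$ in the descended module. Under the hypotheses of \cite{P1} we may choose $c$ to factor through $G^0$, and then this map intertwines $D$ with its descent. So $\operatorname{Index}D$ is the class constructed in \cite{P1}.

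For $X=G$, the next result is due to Monthubert and Pierrot \cite{MP}.

\begin{proposition}\label{psdo}
$\operatorname{Index}D=\ind_a[\sigma(D)]$.
\end{proposition}
\begin{proof}
We use the calculus of \cite{LMN}. On a continuous family groupoid, compactly supported operators of order $0$ are multipliers of the groupoid $C^*$-algebra, and on their norm closure the principal symbol map is onto, with that algebra as kernel.

The Lie algebroid of the tangent groupoid is $TX\times[0,1]$ as a vector bundle. Choose local lifts of $\sigma$, regarded as a symbol independent of $\hbar$, with norms at most $2$, and glue them by a partition of unity. This gives a bounded operator
\[ \mathbb D:C_0(X,E)\otimes_{C_0(X)}\fT(X)\to C_0(X,F)\otimes_{C_0(X)}\fT(X). \]
For $\phi\in C_c(X)$, the operators $[\phi,\mathbb D]$, $\phi(\mathbb D^*\mathbb D-1)$ and $\phi(\mathbb D\mathbb D^*-1)$ have symbol $0$, so they are compact. Since $\sigma$ is invariant, the same holds for $g\mapsto g\mathbb Dg^{-1}-\mathbb D$ multiplied by a compactly supported function; here we use the calculus on the pull-back of the tangent groupoid to $G$. Hence $\mathbb D$ defines a class in $KK^G(C_0(X),\fT(X))$.

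At $\hbar=0$ this class is $[\sigma]$. At $\hbar=1$, after tensoring with $L^2(X)$, the operator is a family with principal symbol $\sigma$, so its class is $[D]$. Thus $z=[p_c]\otimes j_G[\mathbb D]$ satisfies $(\ev_0)_*z=[\sigma(D)]$ and $m(\ev_1)_*z=\operatorname{Index}D$.
\end{proof}

\section{Bott periodicity for Hilbert $G$-bundles}

For a real Hilbert space $V$, let $\La V$ be the Hilbert space exterior algebra of the complexification $V_\C$, and let $\gamma$ be its parity operator. For $t\in\R$ and $w\in V_\C$ put
\[ \cl(w)=w\wedge{}+(w\wedge{})^*,\qquad C_V(t,w)=t\gamma+\cl(w). \]
Then $C_V(t,w)$ is self-adjoint with square $t^2+|w|^2$. The wedge product identifies $\La V\otimes\La V'$ with $\La(V\oplus V')$, and
\begin{equation}\label{sum}
C_{V\oplus V'}=(C_V-t\gamma)\otimes1+\gamma\otimes C_{V'}.
\end{equation}
All tensor products here are ungraded.

For finite-dimensional $V$, let $\cA(V)=C_0(\R\times V_\C,\End\La V)$. Define the {\em stabilization} $j:\cA(V)\to\cA(V\oplus V')$ by
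\begin{equation}\label{stab}
j(f\otimes b)=b\otimes f(C_{V'})
\end{equation}
for $f\in C_0(\R)$ and $b\in C_0(V_\C,\End\La V)$. Thus $j$ substitutes $C_{V'}$ for $t$. By (\ref{sum}), $j(f(C_V))=f(C_{V\oplus V'})$, so the stabilizations are transitive. They are injective, as one sees by evaluating at $0\in V'_\C$. So $\cA$ is a functor for linear isometries.

\begin{lemma}\label{limit}
Let $\Phi$ be a functor from finite-dimensional Euclidean spaces and linear isometries to separable $C^*$-algebras, such that each $O(V)$ acts continuously on $\Phi(V)$. Let $\Phi(H)=\varinjlim_{V\subset H}\Phi(V)$. For $a\in\Phi(V)$, the element $\Phi(i)a\in\Phi(H)$ depends continuously on the isometry $i:V\to H$. Consequently $\Phi(H)$ is separable and $O(H)$ acts on it continuously. The same holds for functors of pairs of spaces.
\end{lemma}
\begin{proof}
We may assume that $H$ is infinite-dimensional. Given $i'$ close to $i$, extend $i$ to an isometry $I:V\oplus V\to H$ whose range contains $i'(V)$. Then $i'=Ig|_V$ for some $g\in O(V\oplus V)$ close to $1$. Hence $\|\Phi(i)a-\Phi(i')a\|\le\|a-ga\|$, the right side being computed in $\Phi(V\oplus V)$. The consequences follow because the space of isometries $V\to H$ is separable, and strong convergence in $O(H)$ is uniform on the unit ball of $V$. For pairs, argue in each variable.
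\end{proof}

In particular we obtain $\cA(H)$. Formula (\ref{stab}), with $V'=V^\perp$, realizes it as an algebra of bounded functions from $\R\times H_\C$ to $B(\La H)$, with the supremum norm. Translations by vectors of $H$ preserve $\cA(H)$. They act continuously, since a translation moves an element of $\cA(V)$ inside a copy of $\cA(V\oplus\R)$. The {\em Bott map} is the stabilization
\[ \beta:C_0(\R)=\cA(0)\to\cA(H),\qquad\beta(f)=f(C_H). \]
For a Hilbert $G$-bundle we put $\cA_G=C_0(G^0,\cA(H))$, and we also write $\beta$ for the resulting homomorphism $S\otimes C_0(G^0)\to\cA_G$.

To invert $\beta$ we quantize. Let $V$ have an orthonormal basis $e_1,\dots,e_n$, and write $w=x+i\xi$. The algebra $\fT(V)$ is the continuous field over $[0,1]$ with fibers $C_0(V_\C)$ at $\hbar=0$ and $\cK(L^2(V))$ at $\hbar>0$, in which $\xi_k$ is deformed to $-i\hbar\partial_k$. Put $Q_0=\cl(w)$, and for $\hbar>0$ put
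\[ Q_\hbar=\sum_k\bigl(\cl(e_k)x_k+\cl(ie_k)(-i\hbar\partial_k)\bigr)
\quad\text{on}\quad\cF(V)=L^2(V)\otimes\La V. \]
If $\deg$ denotes the degree of forms, then
\begin{equation}\label{osc}
Q_\hbar^2=|x|^2-\hbar^2\textstyle\sum_k\partial_k^2+\hbar(2\deg-n)=2\hbar\sN.
\end{equation}
By the theory of the harmonic oscillator, $\sN$ has nonnegative integer eigenvalues. Its kernel is spanned by the {\em vacuum} $e^{-|x|^2/2\hbar}\otimes1$, which is even and $O(V)$-invariant.

For a pair $(V_0,V_1)$ with sum $V$, we quantize $V_1$ only:
\[ \cD(V_0,V_1)=C_0(\R\times(V_0)_\C)\otimes\fT(V_1)\otimes\End\La V,\qquad
\widehat C_V=t\gamma+\cl(w_0)+Q_\hbar. \]
Here $Q_\hbar$ is formed from a basis of $V_1$. The three summands anticommute, so
\[ \widehat C_V^2=t^2+|w_0|^2+Q_\hbar^2. \]

\begin{lemma}\label{mehler}
$f(\widehat C_V)\in\cD(V_0,V_1)$ for all $f\in C_0(\R)$.
\end{lemma}
\begin{proof}
It suffices to treat the generators $e^{-\lambda^2}$ and $\lambda e^{-\lambda^2}$ of $C_0(\R)$. By Mehler's formula, the semiclassical Weyl symbol of $\exp(-|x|^2+\hbar^2\sum\partial_k^2)$ is
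\[ (\cosh\hbar)^{-n}\exp\bigl(-\hbar^{-1}\tanh(\hbar)\,|w|^2\bigr),\qquad n=\dim V_1. \]
This is a continuous family of Schwartz functions for $\hbar\in[0,1]$. Composition with $x_k$ or $\hbar\partial_k$ preserves such families, and they define elements of $\fT(V_1)$. Now use (\ref{osc}).
\end{proof}

Since $\fT(V_1\oplus V_1')=\fT(V_1)\otimes_{C[0,1]}\fT(V_1')$, formulas (\ref{sum}) and (\ref{stab}) with $\widehat C$ in place of $C$ make $\cD$ a functor of pairs. Its fiber at $\hbar=0$ is $\cA(V_0\oplus V_1)$. Call its fiber at $\hbar=1$ $\cB(V_0,V_1)$, and note that $\cB(V_0,0)=\cA(V_0)$. For Hilbert $G$-bundles with fibers $H_0$ and $H_1$, passage to the limit gives equivariant homomorphisms
\[ \cA(H_0\oplus H_1)\xleftarrow{\ \ev_0\ }\cD(H_0,H_1)\xrightarrow{\ \ev_1\ }\cB(H_0,H_1)\xleftarrow{\ k\ }\cA(H_0), \]
where $k$ is induced by $0\subset H_1$.

\begin{proposition}\label{zigzag}
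The maps $\ev_0$ and $k$ induce isomorphisms on $\sK$.
\end{proposition}
\begin{proof}
The map $\ev_0$ is onto. At each finite stage its kernel is $C_0(0,1]\otimes\cB(V_0,V_1)$, with stabilizations that depend on $\hbar$. Let $U_\hbar$ be the unitary dilation of $L^2(V_1)$ with $U_\hbar^*Q_\hbar U_\hbar=\hbar^{1/2}Q_1$. Consider the automorphisms
\[ (Rh)(\hbar,t,w_0)=U_\hbar^*\,h(\hbar,\hbar^{1/2}t,\hbar^{1/2}w_0)\,U_\hbar \]
of these kernels. They commute with the orthogonal groups. They carry $\widehat C$ at $\hbar$ to $\hbar^{1/2}$ times $\widehat C$ at $1$, and $t$ to $\hbar^{1/2}t$. So they carry the stabilizations at $\hbar$ to those at $1$. In the limit, $\ker\ev_0$ is equivariantly isomorphic to the cone $C_0(0,1]\otimes\cB(H_0,H_1)$. Now (K1) and (K2) apply.

For $k$, we filter by ideals. For $l\ge0$, let $\cB_l(V_0,V_1)$ consist of the functions that vanish wherever $t^2+|w_0|^2\ge2l$, and put $\cA_l(V_0)=\cB_l(V_0,0)$. Stabilize $h\in\cB_l(V_0,V_1)$ along $V'=V_0'\oplus V_1'$. Then
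\begin{equation}\label{spec}
j(h)(t,w_0,w_0')=\sum_\mu h(\mu,w_0)\otimes\Pi_\mu,
\end{equation}
where the $\Pi_\mu$ are the spectral projections of $\widehat C_{V'}(t,w_0')$. By (\ref{osc}), the eigenvalues satisfy $\mu^2=t^2+|w_0'|^2+2n$, where $n\geq0$ is an eigenvalue of $\sN$ for $V_1'$. It follows that $j(h)\in\cB_l$. Moreover, on the shell
\[ 2l-2\le t^2+|w_0|^2+|w_0'|^2<2l, \]
only the terms with $n=0$ survive in (\ref{spec}). On the kernel of $\sN$, which is the vacuum tensored with $\La V_0'$, the operator $\widehat C_{V'}$ acts as $C_{V_0'}$.

Write $\La V=\La V_1\otimes\La V_0$, so that
\[ (\cB_l/\cB_{l-1})(V_0,V_1)=\cK(\cF(V_1))\otimes(\cA_l/\cA_{l-1})(V_0). \]
We have shown that on this quotient $j$ is the tensor product of the stabilization of $\cA_l/\cA_{l-1}$ with the map induced by the inclusion $\cF(V_1)\subset\cF(V_1\oplus V_1')$ given by the vacuum. Let $\cF(H_1)$ be the Hilbert space limit of these inclusions. Direct limits preserve exactness, so
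\[ (\cB_l/\cB_{l-1})(H_0,H_1)\cong\cK(\cF(H_1))\otimes(\cA_l/\cA_{l-1})(H_0) \]
equivariantly. On these quotients $k$ is the corner inclusion defined by the invariant vacuum vector. By (K4) it induces an isomorphism. Since $\cB_0=0$, the five lemma shows that $\sK(\cA_l(H_0))\to\sK(\cB_l(H_0,H_1))$ is an isomorphism for every $l$. The unions of these ideals are dense, and (K3) finishes the proof.
\end{proof}

\begin{theorem}\label{bott}
For every Hilbert $G$-bundle, $\beta_*:\sK(S\otimes C_0(G^0))\to\sK(\cA_G)$ is an isomorphism.
\end{theorem}
\begin{proof}
Take $H_1=H$, let $H_0$ be $0$ or $H$, and put
\[ \alpha_{H_0}=k_*^{-1}(\ev_1)_*(\ev_0)_*^{-1}:\sK(\cA(H_0\oplus H))\to\sK(\cA(H_0)). \]
The stabilization $\cA(H_0)\to\cA(H_0\oplus H)$ lifts to the homomorphism
\[ \cA(H_0)\subset C[0,1]\otimes\cA(H_0)=\cD(H_0,0)\to\cD(H_0,H), \]
whose value at $\hbar=1$ is $k$. So $\alpha_{H_0}$ is a left inverse for this stabilization. In particular $\alpha_0\beta_*=1$.

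Let $j_1,j_2:\cA(H)\to\cA(H\oplus H)$ come from the two summands. We have just seen that $\alpha_H(j_1)_*=1$. Naturality for the inclusion $0\subset H$ in the variable $H_0$ gives $\alpha_H(j_2)_*=\beta_*\alpha_0$. The rotations that move one summand to the other commute with $G$, so $j_1$ and $j_2$ are homotopic by Lemma~\ref{limit}. Hence $\beta_*\alpha_0=1$.
\end{proof}

\section{Construction of the topological index}

Fix an embedding $e:X\to H$ and a tube function $\eps$. Write $w\in H_\C$ as $v+i\eta$, and let $\eta_x\in T_x^*X$ be the covector $\langle\eta,de(\cdot)\rangle$. A point $x\in X^u$ is a {\em foot} of $(u,t,w)\in G^0\times\R\times H_\C$ if
\[ P_x(v-e(x))=0\quad\text{and}\quad t^2+|(1-P_x)(w-e(x))|^2<\eps(x)^2. \]
By Proposition~\ref{tube} there is at most one foot.

Let $q_x$ be the projection of $\La T_x$ onto the scalars. For $f\in S$ and $a\in C_0(T^*X)$, define an operator on $\La H=\La T_x\otimes\La N_x$ by
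\begin{equation}\label{iota}
\iota(f\otimes a)(u,t,w)=a(\eta_x)\,q_x\otimes f\Bigl(\eps(x)^{-1}C_{N_x}\bigl(t,(1-P_x)(w-e(x))\bigr)\Bigr)
\end{equation}
if $(u,t,w)$ has foot $x$, and let the value be $0$ if there is no foot.

\begin{proposition}\label{member}
Formula (\ref{iota}) defines a homomorphism of $G$-algebras
\[ \iota:S\otimes C_0(T^*X)\to\cA_G. \]
\end{proposition}
\begin{proof}
At each point $(u,t,w)$ the formula is a homomorphism. It is clearly equivariant and $C_0(G^0)$-linear. So we need only show that $\Theta=\iota(f\otimes a)$ lies in $\cA_G$ when $f$ and $a$ have compact support. We shall glue affine approximations to $\Theta$ by a partition of unity in the center of $\cA_G$.

{\em The center.} Let
\[ \Sigma=\{(\nu,w)\in\R\times H_\C:|w|^2\le\nu\}, \]
where $H_\C$ has the weak topology. The subsets $\{\nu\le\nu_0\}$ are compact and metrizable, so $\Sigma$ is locally compact. Pull functions back from $\Sigma$ by the map $(t,w)\mapsto(t^2+|w|^2,w)$. Suppose that $\phi\in C_0(\Sigma)$ depends only on $\nu$ and on the component of $w$ in some finite-dimensional $V_\C$. By (\ref{stab}), its pull-back is the stabilization of a scalar function in $\cA(V)$ that is even in $t$. Such functions $\phi$ are dense, by the Stone--Weierstrass theorem. Hence $C_0(G^0\times\Sigma)\subset\cA_G$.

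{\em The foot map.} When $P_x(v-e(x))=0$, the quantity $t^2+|(1-P_x)(w-e(x))|^2$ equals
\[ \rho(x,\nu,w)=\nu-2\langle v,e(x)\rangle+|e(x)|^2-|P_x\eta|^2, \]
where $\nu=t^2+|w|^2$. So the foot depends only on $(u,\nu,w)$. Both $\rho$ and $P_x(v-e(x))$ are continuous on $X\times\Sigma$, since $e(x)$ and the finite rank projection $P_x$ are norm continuous in $x$.

Let $\Omega\subset G^0\times\Sigma$ be the set of points that have a foot. We claim that $\Omega$ is open and that the foot map $\Omega\to X$ is continuous. Let $(u_n,\nu_n,w_n)\to(u,\nu,w)$, where the limit has foot $x$. On a closed coordinate ball around $x$, the functions
\[ y\mapsto|e(u_n,y)|^2-2\langle v_n,e(u_n,y)\rangle \]
converge uniformly, because a weakly convergent sequence converges uniformly on compact sets. By Proposition~\ref{tube}, the limit attains its minimum only at $x$. So for large $n$ the minimum is attained at an interior point $x_n\in X^{u_n}$, and $x_n\to x$. Then $P_{x_n}(v_n-e(x_n))=0$, and $\rho(x_n,\nu_n,w_n)<\eps(x_n)^2$ eventually. Thus $x_n$ is the foot of the $n$th point, which proves the claim.

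{\em The support.} Let $f$ be supported in $[-b,b]$ with $b<1$. The conditions
\[ \eta_x\in\operatorname{supp}a,\qquad P_x(v-e(x))=0,\qquad\rho(x,\nu,w)\le b^2\eps(x)^2 \]
define a closed subset of $X\times\Sigma$ on which $x$ stays in a compact set and $\nu$ is bounded. This subset is compact. Its image $Z\subset\Omega$ is therefore compact, and $\Theta$ vanishes at the points that do not lie over $Z$.

{\em The approximation.} Fix $\chi\in C_c(\R)$ with $\chi(0)=1$. For $x\in X$, consider the element
\[ (t,v+i\eta)\mapsto f(t/\eps(x))\,\chi(|v|)\,a(\eta_x)\,q_x \]
of $\cA(T_x)$. Stabilize it into $\cA(H)$, translate it by $e(x)$, and call the result $\Theta_x$. Using local orthonormal frames of $T_x$, Lemma~\ref{limit} and the continuity of translations show that $x\mapsto\Theta_x$ is norm continuous. At any point with foot $x$, the values of $\Theta$ and $\Theta_x$ agree.

Given $\delta>0$, cover $Z$ by finitely many open sets $\Omega_i\subset\Omega$, and choose points $x_i$, such that $\|\Theta_x-\Theta_{x_i}\|<\delta$ for every foot $x$ of a point of $\Omega_i$. Choose $\phi_i\ge0$ in $C_c(\Omega_i)$ whose sum is at most $1$ and equals $1$ on $Z$. Then $\Theta=\sum\phi_i\Theta$, so
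\[ \Bigl\|\Theta-\sum_i\phi_i\Theta_{x_i}\Bigr\|\le\delta. \]
Since $\sum\phi_i\Theta_{x_i}\in\cA_G$, the proposition follows.
\end{proof}

\begin{definition}
The {\em topological index} is $\ind_t=\beta_*^{-1}\iota_*:K_G^*(T^*X)\to K_*(C^*(G))$.
\end{definition}

Formula (\ref{iota}) commutes with restriction to invariant open subsets of $X$, and with pull-back from $G$ to $G\ltimes Y$. Call an embedding of the $G\times[0,1]$-manifold $X\times[0,1]$ an {\em isotopy}. Propositions~\ref{tube} and~\ref{member}, applied to an isotopy, give a homotopy between the homomorphisms $\iota$ at its ends. Tube functions form a convex set, so the same argument shows that the homotopy class of $\iota$ does not depend on $\eps$. That $\ind_t$ does not depend on $e$ or $H$ will follow from the index theorem.

Suppose that $e$ takes its values in an invariant subbundle $V$ of finite rank. Then $\iota$ and $\beta$ are the stabilizations of the corresponding homomorphisms for $V$. The range of $q_x\otimes1$ is the exterior algebra of the complexified normal space. So, for $V$, formula (\ref{iota}) is multiplication by the Thom class of the normal bundle of $TX$ in $TV=V_\C$, followed by extension by zero from a tubular neighborhood. Likewise $\beta$ is multiplication by the Bott class of $V_\C$. In this case $\ind_t$ is the topological index of \cite{AS,EM1}.

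\section{Equality of the indices}

Give $X$ the metric induced by $e$, and use it to identify $T^*X$ with $TX$. Let $\varrho_0$ be as in (\ref{exp}). By Lemma~\ref{minorant} there is an invariant continuous function $\varrho>0$ with
\begin{equation}\label{radius}
\varrho\le1,\qquad2\varrho\le\varrho_0,\qquad\varrho(x)<\varrho_0(\exp_xv)\ \text{ for }|v|\le\varrho(x).
\end{equation}

Let $Y=T^*X$, with points $y=(x,\xi')$. Let $E\to Y$ be the pull-back of $TX$, and let $E_\varrho$ be its open ball bundle of radius $\varrho$. The cotangent bundle of $E_\varrho$ along the fibers over $Y$ is
\[ W=\{(x,v,\xi,\xi'):v,\xi,\xi'\in T_xX,\ |v|<\varrho(x)\}. \]
We regard $W$ as an open subset of $E_\C$, with fiber coordinate $w=v+i\xi$. The exponential map identifies $E_\varrho$ with an open subset of $X*Y$. Its cotangent lift is the open embedding
\[ \Psi:W\to T^*X*Y,\qquad\Psi(x,v,\xi,\xi')=\bigl((\exp_xv,J_v\xi),(x,\xi')\bigr), \]
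where $J_v$ is the inverse transpose of the derivative of $\exp_x$ at $v$.

The Thom class of $E_\C$ is represented by the homomorphism
\[ \theta:S\otimes C_0(Y)\to S\otimes C_0(W,\End\La E),\qquad
\theta(f\otimes b)=b(y)\,f\bigl(C_{E_y}(t,w)/\varrho(x)\bigr). \]
Let $\tau=m\theta_*$, with $m$ the Morita map of $\La E$, and let $\Psi_*$ be induced by extension by zero. Define
\[ \Delta=\Psi_*\tau:\sK(S\otimes C_0(Y))\to\sK(S\otimes C_0(T^*X*Y)). \]
The theorem will follow from three properties of $\Delta$.

\begin{lemma}\label{one}
$\ind_a^{S\otimes C_0(Y)}\circ\Delta=1$.
\end{lemma}
\begin{proof}
Apply (A2) to the two open embeddings $X*Y\leftarrow E_\varrho\to E$. It shows that we may compute the index in the $G\ltimes Y$-manifold $E$. By Lemma~\ref{mehler}, applied in each fiber,
\[ f\otimes b\mapsto b(y)\,f\bigl((t\gamma+Q_\hbar)/\varrho(x)\bigr) \]
is an equivariant homomorphism into $S\otimes(\fT(E)\otimes_{C_0(Y)}\End\La E)$. At $\hbar=0$ it is $\theta$. At $\hbar=1$ we have $(t\gamma+Q_1)^2=t^2+2\sN$. Since $f\in S$ and $\varrho\le1$, only the vacuum contributes, and the value is $b(y)f(t/\varrho(x))$ times the vacuum projection. This induces the inverse of the Morita map of $L^2(E)\otimes\La E$, as we see by deforming $\varrho$ to $1$. By (A1), the index commutes with the Morita map of $\La E$, and the lemma follows.
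\end{proof}

\begin{lemma}\label{two}
$(\iota\otimes1)_*\Delta=(\beta\otimes1)_*$ as maps into $\sK(\cA_G\otimes C_0(Y))$.
\end{lemma}
\begin{proof}
The homomorphism $\iota\otimes1$ is the one attached to the pulled-back embedding of the $G\ltimes Y$-manifold $X*Y$. So its restriction to $S\otimes C_0(W)$ is the homomorphism $\iota_1$ attached to the embedding $e_1(y,v)=e(\exp_xv)$ of $E_\varrho$. Put
\[ e_s(y,v)=s\,e(x)+s^{-1}\bigl(e(\exp_xsv)-e(x)\bigr)\quad(0<s\le1),\qquad e_0(y,v)=de(v). \]
This family is equivariant and $C^{0,\infty}$ over $Y\times[0,1]$. By (\ref{radius}), it is an injective immersion on each closed ball $|v|\le\varrho(x)$. The bundle of closed balls is proper over $Y\times[0,1]$, so it is mapped homeomorphically onto its image in $Y\times[0,1]\times H$. Hence $(e_s)$ is an isotopy, and $\iota_1$ is homotopic to the homomorphism $\iota_0$ attached to $e_0$.

Since $e_0$ is linear on each fiber, we may use the tube function $1$ for it. Then (\ref{iota}) and (\ref{stab}) give $\iota_0=j\circ\kappa$. Here $\kappa$ is the corner inclusion $a\mapsto aq$ of $S\otimes C_0(W)$ in $S\otimes C_0(W,\End\La E)$, and $j$ is the fiberwise stabilization along $E_y=T_x\subset H$. The map $\kappa_*$ is inverse to $m$, so
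\[ (\iota\otimes1)_*\Delta=(\iota_0)_*\,m\theta_*=(j\theta)_*. \]
Finally, $j\theta(f\otimes b)=b(y)f(C_H/\varrho(x))$. Deforming $\varrho$ to $1$ gives $\beta\otimes1$.
\end{proof}

\begin{lemma}\label{three}
If $\phi$ interchanges the factors of $T^*X*Y=T^*X*T^*X$, then $\phi_*\Delta=\Delta$.
\end{lemma}
\begin{proof}
For $s\in[0,1]$ define
\[ \Psi_s(x,v,\xi,\xi')=\bigl((\exp_x((1-s)v),J_{(1-s)v}\xi),\,(\exp_x(-sv),J_{-sv}\xi')\bigr). \]
On the base, this is the geodesic flow $(x,v)\mapsto(x',v')$ for time $-s$, followed by $(x',v')\mapsto(\exp_{x'}v',x')$. By (\ref{radius}), $|v'|<\varrho_0(x')$. In the variables $(\xi,\xi')$ the map is a linear isomorphism. So the $\Psi_s$ form an equivariant open embedding of $W\times[0,1]$ over $[0,1]$, and $(\Psi_0)_*=(\Psi_1)_*$. We have
\[ \Psi_0=\Psi,\qquad\Psi_1=\phi\Psi R,\qquad\text{where }R(x,v,\xi,\xi')=(x,-v,\xi',\xi). \]
Rotation in the variables $(\xi,\xi')$ joins $R$, through equivariant homeomorphisms of $W$, to
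\[ R'(x,v,\xi,\xi')=(x,-v,-\xi,\xi'). \]
This is multiplication by $-1$ in the fibers of $E_\C$. Now $C(t,-w)=\gamma C(t,w)\gamma$, and $\gamma$ is joined to $1$ by the invariant unitaries $e^{is\pi\deg}$. Hence $R'_*\tau=\tau$, and
\[ \Delta=(\Psi_1)_*\tau=\phi_*\Psi_*R'_*\tau=\phi_*\Delta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) consists of Propositions~\ref{embed}, \ref{tube} and~\ref{member}. Part (ii) is Theorem~\ref{bott}.

For (iii), let $z\in\sK(S\otimes C_0(T^*X))$. Write $1\otimes\iota$ for $\iota$ applied to $S$ and the second factor of $T^*X*T^*X$. By Lemmas~\ref{two} and~\ref{three},
\[ (1\otimes\iota)_*\Delta z=(1\otimes\beta)_*z\quad\text{in }\sK(C_0(T^*X)\otimes\cA_G). \]
Take the analytic index in the first factor. Using Lemma~\ref{one} and then (A1) twice, we obtain
\begin{align*}
\iota_*z&=\iota_*\,\ind_a^{S\otimes C_0(Y)}(\Delta z)
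=\ind_a^{\cA_G}\bigl((1\otimes\iota)_*\Delta z\bigr)\\
&=\ind_a^{\cA_G}\bigl((1\otimes\beta)_*z\bigr)
=\beta_*\,\ind_a^{S\otimes C_0(G^0)}(z).
\end{align*}
Under the suspension isomorphism this says that $\iota_*=\beta_*\ind_a$. So $\ind_t=\ind_a$. The assertion about $D$ follows from Proposition~\ref{psdo}.
\end{proof}

The proofs of Theorem~\ref{bott} and of the identity $\iota_*=\beta_*\ind_a$ use only the properties (K1)--(K4) of $\sK$. For any $G$-algebra $B$, the functor $A\mapsto K_*((A\otimes B)\rtimes G)$ has these properties. So the same proofs give the index theorem with arbitrary coefficients: the maps $\ind_a^B$ and $(\beta\otimes1)_*^{-1}(\iota\otimes1)_*$ from $K_*((C_0(T^*X)\otimes B)\rtimes G)$ to $K_*(B\rtimes G)$ are equal.

\begin{thebibliography}{99}

\bibitem{AAS} P. Antonini, S. Azzali and G. Skandalis, {\em Unbounded traces, Connes' index theorem for measured foliations, and the Godbillon--Vey invariant in KK-theory}, arXiv:2611.24679.

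\bibitem{At} M. F. Atiyah, {\em Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford {\bf 19} (1968).

\bibitem{AS} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators I, IV}, Ann. of Math. {\bf 87} (1968) and {\bf 93} (1971).

\bibitem{CK} P. Carrillo Rouse and Q. Karegar Baneh Kohal, {\em Gysin maps and wrong way functoriality via geometric deformation groupoids}, arXiv:2605.03584.

\bibitem{CW} P. Carrillo Rouse and B.-L. Wang, {\em Geometric Baum--Connes assembly map for twisted differentiable stacks}, arXiv:1402.3456.

\bibitem{Cn} B. Cnossen, {\em Twisted ambidexterity in equivariant homotopy theory: two approaches}, thesis, Universit\"at Bonn.

\bibitem{Co} A. Connes, {\em Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CM} A. Connes and H. Moscovici, {\em The $L^2$-index theorem for homogeneous spaces of Lie groups}, Ann. of Math. {\bf 115} (1982).

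\bibitem{CS} A. Connes and G. Skandalis, {\em The longitudinal index theorem for foliations}, Publ. RIMS {\bf 20} (1984).

\bibitem{DT} D. Dumitra\c{s}cu and J. Trout, {\em On $C^*$-algebras and K-theory for infinite-dimensional Fredholm manifolds}, arXiv:math/0411495.

\bibitem{EM1} H. Emerson and R. Meyer, {\em Equivariant embedding theorems and topological index maps}, Adv. Math. {\bf 225} (2010); arXiv:0908.1465.

\bibitem{EM2} H. Emerson and R. Meyer, {\em Dualities in equivariant Kasparov theory}, New York J. Math. {\bf 16} (2010); arXiv:0711.0025.

\bibitem{Fe} H. Federer, {\em Curvature measures}, Trans. Amer. Math. Soc. {\bf 93} (1959).

\bibitem{HK} N. Higson and G. Kasparov, {\em E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. {\bf 144} (2001).

\bibitem{HKT} N. Higson, G. Kasparov and J. Trout, {\em A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. {\bf 135} (1998).

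\bibitem{Ka1} G. Kasparov, {\em Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory {\bf 4} (1980).

\bibitem{Ka2} G. Kasparov, {\em Elliptic and transversally elliptic index theory from the viewpoint of KK-theory}, J. Noncommut. Geom. {\bf 10} (2016).

\bibitem{LMN} R. Lauter, B. Monthubert and V. Nistor, {\em Pseudodifferential analysis on continuous family groupoids}, Doc. Math. {\bf 5} (2000), 625--655.

\bibitem{LG} P.-Y. Le Gall, {\em Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des I}, K-Theory {\bf 16} (1999).

\bibitem{MP} B. Monthubert and F. Pierrot, {\em Indice analytique et groupo\"{\i}des de Lie}, C. R. Acad. Sci. Paris {\bf 325} (1997).

\bibitem{MW} P. S. Muhly and D. P. Williams, {\em Renault's equivalence theorem for groupoid crossed products}, NYJM Monographs {\bf 3}, 2008.

\bibitem{NT} V. Nistor and E. Troitsky, {\em The Thom isomorphism in gauge-equivariant K-theory}, arXiv:math/0506408.

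\bibitem{P1} A. L. T. Paterson, {\em The analytic index for proper, Lie groupoid actions}, arXiv:math/0310117.

\bibitem{P2} A. L. T. Paterson, {\em The equivariant analytic index for proper groupoid actions}, K-Theory {\bf 32} (2004); arXiv:0704.2797.

\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, {\em The transverse index theorem for proper cocompact actions of Lie groupoids}, J. Differential Geom. {\bf 99} (2015), 443--472.

\bibitem{Tr} J. Trout, {\em A Thom isomorphism for infinite rank Euclidean bundles}, Homology Homotopy Appl. {\bf 5} (2003), 121--159.

\bibitem{Tu} J.-L. Tu, {\em La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory {\bf 17} (1999).

\end{thebibliography}

\end{document}
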